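\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\begin{document}
\title{Weakly $k$-hyponormal completions of weighted shifts and strictness of the weak hyponormality hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator $T$ is weakly $k$-hyponormal if $p(T)$ is hyponormal for every polynomial $p$ of degree at most $k$. We prove that no two of these classes coincide. For every $k\ge2$ we construct two unilateral weighted shifts which are weakly $k$-hyponormal and not weakly $(k+1)$-hyponormal; one of them is $2$-hyponormal and the other is not. The latter can be chosen to begin with any finite sequence of weights whose moments are strictly positive on $(0,\infty)$. The construction rests on backward extensions of truncated moment sequences.
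\end{abstract}

\maketitle

\section{Introduction}
Two chains of classes of operators lie between hyponormal and subnormal operators. The first consists of the $k$-hyponormal operators and comes from truncating the criterion for subnormality proved in \cite{Bram}. The second consists of the weakly $k$-hyponormal operators, that is, operators $T$ such that $p(T)$ is hyponormal whenever $\deg p\le k$. Both arose in the study of joint hyponormality (see \cite{CMX,MP,Cur2}). Every $k$-hyponormal operator is weakly $k$-hyponormal, and
\begin{equation}\label{chain}
\text{weakly $(k+1)$-hyponormal}\ \Longrightarrow\ \text{weakly $k$-hyponormal},\qquad k\ge1.
\end{equation}
In \cite{Cur1} the $k$-hyponormality of a weighted shift was characterized by positivity of Hankel matrices, which makes it easy to separate the classes of the first chain. No comparable test is available for the second chain, and it is a long-standing problem whether any of the implications \eqref{chain} can be reversed.

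The answer is known to be negative for $k=1$ (see \cite{Cur1}) and for $k=2$ (see \cite{JP,LCL}). To the best of our knowledge, it has remained unknown for every $k\ge3$; see \cite{BEJL} for an account of the subject. Most of the other results compare one chain with the other. In \cite{JP} a weakly $3$-hyponormal shift which is not $2$-hyponormal was found, and in \cite{CSL} a weakly $4$-hyponormal shift which is not $3$-hyponormal. In \cite{EJP} weak $k$-hyponormality was distinguished from $k$-hyponormality. In \cite{CWL} it was shown that a $2$-hyponormal shift with strictly increasing weights stays weakly $2$-hyponormal under small finite rank perturbations of the weights. The intersection of all classes in \eqref{chain} is the subject of \cite{CP}. That paper does not compare consecutive classes, and we make no use of it.

Our examples come from the theory of completions. In \cite{Sta} three increasing weights were completed to a subnormal shift; its moments are those of a two-atomic measure. In \cite{CF} this was developed into a theory of recursively generated shifts. In \cite{Buc} Bucha{\l}a solved the subnormal completion problem on directed trees with one branching point and a finite trunk by extending truncated moment sequences backwards, one term at a time. Each new term is either a free parameter lying above a threshold or is equal to that threshold, and the threshold is an extremal value of $\int t^{-1}\dd\mu(t)$. We borrow this procedure, but give its free parameter a value slightly different from the one dictated by the forward moments. The result is a sequence with a single defect. We show that the size of the defect, compared with its distance from the beginning of the sequence, decides which degrees of polynomials detect it.

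Our purpose is to prove that none of the implications \eqref{chain} can be reversed. In Section \ref{SecBackward} we construct the sequences just described. In Section \ref{SecForms} we estimate the Hermitian forms which govern weak $k$-hyponormality of the corresponding shifts. Section \ref{SecWeak} contains the main result, Theorem \ref{ThmMain}, which for every $k\ge2$ gives a weakly $k$-hyponormal shift that is neither weakly $(k+1)$-hyponormal nor $2$-hyponormal. Theorem \ref{ThmCompletion} does the same with prescribed initial weights. In Section \ref{SecTwo} we show that for $k\ge2$ the implication \eqref{chain} cannot be reversed even among $2$-hyponormal shifts (Theorems \ref{ThmTwo} and \ref{ThmCubic}).

\section{Preliminaries}
We write $\mathbb N=\{0,1,2,\dots\}$, $\mathbb T$ for the unit circle and $\delta_a$ for the unit mass at $a$. The variable $t$ is real, so $|h(t)|^2$ is a polynomial whenever $h$ is. If $G$ is a Laurent polynomial, then $[t^{-1}]G$ is its coefficient at $t^{-1}$ and $\|G\|$ is the Euclidean norm of its coefficients. For a polynomial $q$ we put $q[x,y]=(q(x)-q(y))/(x-y)$ and $q[x,x]=q'(x)$.

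A bounded operator $T$ is \emph{hyponormal} if $T^*T\ge TT^*$, and \emph{$k$-hyponormal} if the operator matrix $(T^{*j}T^i-T^iT^{*j})_{i,j=1}^k$ is positive. We say that $T$ has \emph{weak order} $k$ if it is weakly $k$-hyponormal and not weakly $(k+1)$-hyponormal.

Let $\gamma=(\gamma_n)_{n=0}^\infty\subset(0,\infty)$ satisfy $\sup_n\gamma_{n+1}/\gamma_n<\infty$. Equip $\mathbb C[z]$ with the inner product in which the monomials are orthogonal and $\|z^n\|^2=\gamma_n$. Multiplication by $z$ on the completion is the weighted shift $W_\gamma$ with weights $\lambda_n=\sqrt{\gamma_n/\gamma_{n-1}}$, $n\ge1$. It is called a \emph{completion} of each initial segment $(\lambda_1,\dots,\lambda_n)$. Let $\sigma_\gamma$ be the linear functional with $\sigma_\gamma(t^n)=\gamma_n$. By \cite[Theorem 4]{Cur1},
\begin{equation}\label{Hankel}
W_\gamma\text{ is $k$-hyponormal}\iff(\gamma_{n+i+j})_{i,j=0}^k\ge0\text{ for all }n\in\mathbb N.
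\end{equation}

A real sequence $\mathbf s=(s_0,\dots,s_n)$ is \emph{strictly positive on} a compact interval $I$ if $\sum_ip_is_i>0$ for every nonzero polynomial $\sum_{i=0}^np_it^i$ which is nonnegative on $I$. Such sequences form an open cone, and each of them has a representing measure on $I$ (see \cite[Theorem III.1.1]{KN}). As in \cite{Buc}, $\mathbf s$ is \emph{strictly positive on} $(0,\infty)$ if it is so on some $I\subset(0,\infty)$. In this case $t_\infty(\mathbf s)$ denotes the infimum of $\int t^{-1}\dd\mu$ over representing measures compactly supported in $(0,\infty)$.

Let $\mathcal Q_k$ be the space of complex polynomials $q(w)=\sum_{j=1}^kq_jw^j$. For $N\in\mathbb N$ let $\mathcal F_N$ be the space of finitely supported complex sequences $(g_d)_{d\in\mathbb Z}$ vanishing for $d<-N$. Given $q\in\mathcal Q_k$ and sequences $f,g$ on $\mathbb Z$, we always write
\[
P_d(t)=\sum_{j=1}^kq_jg_{d+j}t^j,\qquad h_d(t)=f_d+P_d(t),\qquad d\in\mathbb Z.
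\]
The following criterion is a form of the description of weak hyponormality by linear functionals used in \cite{MP}.

\begin{lemma}\label{LemCriterion}
Let $N\in\mathbb N$. The shift $W_\gamma$ is weakly $k$-hyponormal if and only if
\[
\Phi(q,f,g):=\sum_{d\in\mathbb Z}\sigma_\gamma\bigl(t^{d+N}|h_d|^2\bigr)\ge0,\qquad q\in\mathcal Q_k,\ f,g\in\mathcal F_N.
\]
\end{lemma}
\begin{proof}
After translating the indices we may take $N=0$. For $d<0$ the polynomial $h_d$ is divisible by $t^{-d}$, so $\Phi$ is well defined. Put $p=\sum_j\bar q_jz^j$, $F=\sum_df_dz^d$ and $G=\sum_dg_dz^d$. Then
\[
\langle G,pF\rangle=\sum_{d,j}\bar f_d\,q_jg_{d+j}\gamma_{d+j},\qquad
\|pG\|^2=\sum_{d,i,j}q_ig_{d+i}\,\overline{q_jg_{d+j}}\,\gamma_{d+i+j}.
\]
Hence $\Phi=\|F\|^2+2\operatorname{Re}\langle G,pF\rangle+\|pG\|^2$. The infimum over $F$ equals $\|p(W_\gamma)G\|^2-\|p(W_\gamma)^*G\|^2$. It remains to note that polynomials are dense and that adding a constant to $p$ does not affect hyponormality.
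\end{proof}

\section{Backward extensions of two-atomic moment sequences}\label{SecBackward}
Let $(s_0,s_1,s_2)$ be strictly positive on $(0,\infty)$. By \cite[Section 4]{Buc}, its two-atomic representing measures are parametrized by their moment $s_{-1}$, which may be any number greater than $t_\infty(s_0,s_1,s_2)$. The remaining negative moments are then given by
\begin{equation}\label{recursion}
s_n=t_\infty(s_{n+1},\dots,s_{n+4}).
\end{equation}
We shall take the positive moments from one of these measures and the negative moments from another. Since we need uniform estimates, we compute the measures directly.

Fix $b>1$. For $M\ge1$ put
\[
\mu=\delta_1+M\delta_b,\qquad \omega(t)=(t-1)(t-b).
\]
In this section the constants in $O(\cdot)$ do not depend on $M$ or $\eps$.

\begin{lemma}\label{LemMeasure}
There is $\eps_0>0$, depending only on $b$, such that for real $\eps$ with $|\eps|\le\eps_0$ some positive measure $\mu_\eps=c_1\delta_{a_1}+c_2\delta_{a_2}$, with $a_1>0$ and $a_2>1$, has the same moments of orders $0,1,2$ as $\mu$ and satisfies
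\begin{equation}\label{atoms}
a_1=1-\eps,\quad a_2=b+O(\eps/M),\quad c_1=1+O(\eps),\quad c_2=M+O(\eps).
\end{equation}
Moreover,
\begin{equation}\label{defect}
\int\frac1t\dd\mu_\eps-\int\frac1t\dd\mu=\eps\,\frac{(b-1)(a_2-1)}{b\,a_1a_2}.
\end{equation}
\end{lemma}
\begin{proof}
The normalized measure $\mu$ has mean $\tau=(1+Mb)/(1+M)$ and variance $(\tau-1)(b-\tau)$. Here $\tau-1\ge(b-1)/2$ and $b-\tau=(b-1)/(1+M)$. Put $a_1=1-\eps$, $\rho=(\tau-1)/(\tau-a_1)=1+O(\eps)$ and
\[
a_2=\tau+\rho(b-\tau),\qquad c_1=\frac{\rho(b-1)}{a_2-a_1},\qquad c_2=1+M-c_1.
\]
Then \eqref{atoms} holds. We have $c_1=(1+M)(a_2-\tau)/(a_2-a_1)$ and $(\tau-a_1)(a_2-\tau)=(\tau-1)(b-\tau)$, so $\mu_\eps$ and $\mu$ have the same mass, mean and variance.

The function $(t-a_1)(t-a_2)(t-b)/t$ is the sum of $-ba_1a_2/t$ and a quadratic polynomial. Its integral is $0$ with respect to $\mu_\eps$ and $\eps(a_2-1)(b-1)$ with respect to $\mu$. This gives \eqref{defect}.
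\end{proof}

Define
\begin{equation}\label{glued}
s_n=\begin{cases}\int t^n\dd\mu,&n\ge0,\\[2pt] \int t^n\dd\mu_\eps,&n\le2,\end{cases}
\end{equation}
and let $\sigma$ be the functional on Laurent polynomials with $\sigma(t^n)=s_n$. Thus \eqref{recursion} holds for every $n\ne-1$, while $s_{-1}$ differs from its threshold by the amount \eqref{defect}. The next lemma describes the effect of this defect.

\begin{lemma}\label{LemGlued}
Let $|\eps|\le\eps_0$ and let $G$ be a Laurent polynomial with exponents in a fixed finite set. Then
\begin{enumerate}
\item $\sigma(G)=\int G\dd\mu+O(|\eps|\,\|G\|)$,
\item $\sigma(\omega^2G)=\eps(b-1)^2\,[t^{-1}]G+O(\eps^2\|G\|)$.
\end{enumerate}
Moreover, if $\eps\ge0$, then $(s_{n+i+j})_{i,j=0}^2\ge0$ for every $n\in\mathbb Z$.
\end{lemma}
\begin{proof}
It suffices to consider $G=t^n$. Part (i) follows from \eqref{atoms}. If $n\ge0$, then $\sigma(\omega^2t^n)=0$. If $n\le-2$, then $\sigma(\omega^2t^n)=\int\omega^2t^n\dd\mu_\eps=O(\eps^2)$ by \eqref{atoms}. Finally, $\sigma(\omega^2t^{-1})$ is $\omega(0)^2=b^2$ times the number \eqref{defect}. This proves (ii).

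For $n\ne-1$ the matrix $(s_{n+i+j})_{i,j=0}^2$ is a moment matrix of $t^n\dd\mu$ or of $t^n\dd\mu_\eps$. For $n=-1$ it is a moment matrix of $t^{-1}\dd\mu$ with the number \eqref{defect} added to its first diagonal entry.
\end{proof}

\section{Hermitian forms associated with backward extensions}\label{SecForms}
Let $k\ge2$, $q\in\mathcal Q_k$, and let $g$ be a sequence on $\mathbb Z$. Put $(Eg)_d=g_{d+1}$ and
\[
A_q(w)=q(bw)-q(w)=\sum_{j=1}^kq_j(b^j-1)w^j,\qquad v=A_q(E)g.
\]
The map $q\mapsto A_q$ is a linear bijection of $\mathcal Q_k$, and $v_d=h_d(b)-h_d(1)$ for every choice of $f$. Let $U_d$ be the quotient in the division of $P_d$ by $\omega$. The contribution of the defect to $\Phi$ will be expressed by the Hermitian form
\[
B_q(g)=\sum_{d\in\mathbb Z}[t^{-1}]\bigl(t^d|U_d|^2\bigr).
\]
Only $d\in J:=\{-2k,\dots,-1\}$ contribute to this sum. So $B_q(g)$ depends only on $g_{-2k},\dots,g_k$; we denote the Euclidean norm of this vector by $[g]$. We write $B_q(\cdot,\cdot)$ for the associated sesquilinear form, and $(x^d)$, $(d^i)$ for the sequences $d\mapsto x^d$, $d\mapsto d^i$.

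We begin by evaluating $B_q$ on geometric sequences.

\begin{lemma}\label{LemKernel}
For every $x\in\mathbb C\setminus\{0\}$ we have $B_q((x^d))\ge0$. If $q$ is real, $x,y>0$ and $bxy\ne1$, then $K(x,y):=B_q((x^d),(y^d))$ is given by
\begin{equation}\label{kernel}
K(x,y)=\Bigl(\frac{xy}{bxy-1}\Bigr)^2\Bigl(q[x,\tfrac1y]-\frac{A_q(x)}{(b-1)x}\Bigr)\Bigl(q[y,\tfrac1x]-\frac{A_q(y)}{(b-1)y}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $g=(x^d)$ we have $P_d(t)=x^dq(xt)$. The remainder of $q(xt)$ modulo $\omega$ is $q(x)+A_q(x)(t-1)/(b-1)$. Hence $U_d=x^dV_x$, where $V_x$ is the polynomial
\[
V_x(t)=\frac{x\,q[x,xt]-A_q(x)/(b-1)}{t-b}.
\]
For every polynomial $G$ and $\rho\ne0$ we have $\sum_d\rho^d[t^{-1}](t^dG)=\rho^{-1}G(\rho^{-1})$. Taking $\rho=|x|^2$, $G=|V_x|^2$ gives the first claim. Taking $\rho=xy$, $G=V_xV_y$ gives the second.
\end{proof}

Differentiation yields, for real $q$,
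\begin{equation}\label{jets}
B_q((d^i),(d^j))=\partial_\xi^i\partial_\eta^jK(e^\xi,e^\eta)\big|_{\xi=\eta=0}.
\end{equation}
The polynomials in the next lemma are the ones which will detect the defect.

\begin{lemma}\label{LemPolys}
Let $m\ge2$ and define $\varphi_m\in\mathcal Q_{m+1}$ by $A_{\varphi_m}(w)=w(1-w)^m$. If $b$ is sufficiently large, then
\begin{enumerate}
\item $\varphi_m'(1)\ne0$, and $B_{\varphi_m}$ is positive definite on the span of $(1)$ and $(d)$,
\item there is a real $\psi_m\in\mathcal Q_{m+2}$ such that $(1-w)^m$ divides $A_{\psi_m}$, $\psi_m'(1)=0$ and $\psi_m''(1)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $O(\cdot)$ refers to $b\to\infty$.

(i). Put $q=\varphi_m$. Then $q_1=1/(b-1)$ and $q_j=O(b^{-j})$, so
\[
q'(1)=b^{-1}+O(b^{-2}),\qquad q''(1)=O(b^{-2}),\qquad q'''(1)=O(b^{-3}).
\]
In particular $K(1,1)=q'(1)^2/(b-1)^2>0$. By \eqref{jets}, the determinant of the form on the span of $(1)$ and $(d)$ is $K(1,1)^2$ times $\partial_\xi\partial_\eta\log K(e^\xi,e^\eta)|_{0}$. The terms of \eqref{kernel} containing $A_q$ do not affect this derivative, because $A_q(1)=A_q'(1)=0$. The derivative is therefore
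\[
\frac{2b}{(b-1)^2}-\frac{q'''(1)}{3q'(1)}+\frac{q''(1)^2}{2q'(1)^2}=\frac2b+O(b^{-2}),
\]
which is positive for large $b$.

(ii). Define $\tilde q$ by $A_{\tilde q}(w)=w^2(1-w)^m$. Both $\tilde q'(1)$ and $\tilde q''(1)$ equal $2b^{-2}+O(b^{-3})$. Put $\psi_m=\tilde q-(\tilde q'(1)/q'(1))\,q$. Then $\psi_m'(1)=0$ and $\psi_m''(1)=2b^{-2}+O(b^{-3})$.
\end{proof}

Next we estimate $g$ in terms of the $\ell^2$-norm $\|v\|$. Call $q\in\mathcal Q_k$ \emph{normalized} if
\begin{equation}\label{factor}
A_q(w)=w\prod_{i=1}^{k-1}(\alpha_iw-\beta_i),\qquad\max\{|\alpha_i|,|\beta_i|\}=1.
\end{equation}
Every nonzero $q\in\mathcal Q_k$ is a multiple of a normalized polynomial, so only these need to be considered in Lemma \ref{LemCriterion}. Their coefficients are uniformly bounded. Put $D_i=\alpha_iE-\beta_i$. Let $x_i=\beta_i/\alpha_i$ if $|\alpha_i|=1$, and $x_i=\overline{\alpha_i/\beta_i}$ if $|\beta_i|=1$. The two formulas agree when both apply. Thus $x_i$ depends continuously on $(\alpha_i,\beta_i)$, $|x_i|\le1$, and $|\alpha_i-\beta_iz|=|1-x_iz|$ on $\mathbb T$.

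We identify a finitely supported sequence $y$ with $\sum_dy_dz^d\in L^2(\mathbb T)$. Then $E$ is multiplication by $1/z$, and for finitely supported $g$ and $S\subset\{1,\dots,k-1\}$,
\begin{equation}\label{reflect}
\Bigl\|\prod_{i\notin S}(1-x_iz)\cdot\Bigl(\prod_{i\in S}D_i\Bigr)g\Bigr\|=\|v\|.
\end{equation}
This classical reflection of zeros allows us to use the following lemma.

\begin{lemma}\label{LemDivision}
Let $m,l\ge1$, $\delta>0$ and $R(z)=\prod_{i=1}^m(1-x_iz)$, where $|x_i|\le1$. Suppose that for each $\zeta\in\mathbb T$ at most $l$ indices satisfy $|x_i-\zeta|<\delta$. Then
\[
|y_d|^2\le CN^{2l-1}\|Ry\|^2,\qquad N\ge2,\ y\in\mathcal F_{2N},\ d\le N,
\]
where $C$ depends only on $m$, $l$ and $\delta$.
\end{lemma}
\begin{proof}
Write $1/R=\sum_{n\ge0}u_nz^n$ and $r=1-1/N$. Since $y=(Ry)\cdot(1/R)$ and $Ry\in\mathcal F_{2N}$, the Cauchy--Schwarz inequality and Parseval's identity give
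\[
|y_d|^2\le\|Ry\|^2\sum_{n=0}^{3N}|u_n|^2\le\|Ry\|^2\,r^{-6N}\int_{\mathbb T}\prod_{i=1}^m|\zeta-rx_i|^{-2}\,\frac{|\mathrm d\zeta|}{2\pi}.
\]
We have $|\zeta-x_i|/2\le|\zeta-rx_i|\le2$. Hence the integrand is at most $C\sum_i|\zeta-rx_i|^{-2l}$. The integral of the $i$-th term is at most $C(1-r|x_i|)^{1-2l}\le CN^{2l-1}$. Finally, $r^{-6N}$ is bounded.
\end{proof}

The hypothesis always holds with $l=m$. So \eqref{reflect} with $S=\varnothing$ gives, for normalized $q\in\mathcal Q_k$,
\begin{equation}\label{coercive}
[g]^2\le CN^{2k-3}\|v\|^2,\qquad g\in\mathcal F_N,\ N\ge k.
\end{equation}

We now introduce the shifts. Fix $\Lambda\ge0$. Let $N$ be a large integer, let $|\eps|\le1/N$, and let $\nu$ be a positive measure on $[0,\frac12]$ of mass at most $\Lambda$. Take the sequence \eqref{glued} with $M=b^N$ and put
\begin{equation}\label{shift}
\gamma_n=s_{n-N}+\int t^n\dd\nu\quad(n\in\mathbb N),\qquad W(N,\eps,\nu)=W_\gamma.
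\end{equation}
This shift is bounded, since $\gamma_{n+1}\le b\gamma_n$ for $n\ge N$. The measure $\nu$ serves only to prescribe initial weights, and $\nu=0$ is allowed. The form of Lemma \ref{LemCriterion} becomes
\begin{equation}\label{Phi}
\Phi(q,f,g)=\sum_d\sigma\bigl(t^d|h_d|^2\bigr)+\sum_d\int t^{d+N}|h_d|^2\dd\nu.
\end{equation}
In the first sum, $\sigma$ acts as integration with respect to $\mu$ if $d\ge0$, and with respect to $\mu_\eps$ if $d<-2k$.

From now on the positive constants $c,C$, the constants in $O(\cdot)$ and the meaning of ``large $N$'' may depend on $k$, $b$, $\Lambda$ and on objects declared fixed. They never depend on $N$, $\eps$ or $\nu$. The next two lemmas estimate \eqref{Phi} from below and from above.

\begin{lemma}\label{LemLower}
For large $N$, all normalized $q\in\mathcal Q_k$ and all $f,g\in\mathcal F_N$,
\[
\Phi(q,f,g)\ge c\|v\|^2+\eps(b-1)^2B_q(g)-C\eps^2[g]^2.
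\]
\end{lemma}
\begin{proof}
The second sum in \eqref{Phi} is nonnegative, and $h_d=0$ for $d<-N-k$. We treat the remaining terms in three groups.

If $d\ge0$, then $\sigma(t^d|h_d|^2)=|h_d(1)|^2+Mb^d|h_d(b)|^2\ge|v_d|^2/2$.

If $d\in J$, write $h_d=\omega U_d+\ell_d$ with $\deg\ell_d\le1$. Then $\|U_d\|\le C[g]$, $|v_d|\le C\|\ell_d\|$ and $\int t^d|h_d|^2\dd\mu\ge c\|\ell_d\|^2$. Apply Lemma \ref{LemGlued}(ii) to $t^d|U_d|^2$ and Lemma \ref{LemGlued}(i) to $t^d(|h_d|^2-\omega^2|U_d|^2)$. This gives
\begin{align*}
\sigma(t^d|h_d|^2)\ge{}&c\|\ell_d\|^2+\eps(b-1)^2[t^{-1}](t^d|U_d|^2)\\
&-C\bigl(\eps^2[g]^2+|\eps|\,[g]\,\|\ell_d\|+|\eps|\,\|\ell_d\|^2\bigr).
\end{align*}
For large $N$ the subtracted term is at most $\frac c2\|\ell_d\|^2+C'\eps^2[g]^2$.

If $-N-k\le d<-2k$, then $c_1a_1^d\ge c$ and $c_2a_2^d\ge c$, by \eqref{atoms}, $M=b^N$ and $|\eps|\le1/N$. Hence $\sigma(t^d|h_d|^2)\ge c|v_d'|^2$, where $v_d'=P_d(a_2)-P_d(a_1)$. Put $v'_d=v_d$ for $d\ge-2k$ and for $d<-N-k$. We have shown that
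\begin{equation}\label{lowerprime}
\Phi(q,f,g)\ge c\|v'\|^2+\eps(b-1)^2B_q(g)-C\eps^2[g]^2.
\end{equation}
By \eqref{atoms} and Lemma \ref{LemDivision} with $l=m=k-1$,
\begin{equation}\label{compare}
\|v-v'\|^2\le C\eps^2\sum_{d=-N}^{0}|g_d|^2\le C\eps^2N^{2k-2}\|v\|^2.
\end{equation}
So $\|v'\|\ge\|v\|/2$, and the lemma follows, provided that
\begin{equation}\label{range}
|\eps|\le c_0N^{1-k}
\end{equation}
for a suitable $c_0=c_0(k,b)>0$.
\end{proof}

\begin{remark}
Condition \eqref{range} is part of the hypothesis of Lemma \ref{LemLower}, and we check it whenever the lemma is used. Inequality \eqref{lowerprime} and the first inequality of \eqref{compare} hold for all $|\eps|\le1/N$.
\end{remark}

\begin{lemma}\label{LemUpper}
Fix $m\ge1$ and $q\in\mathcal Q_k$ such that $(1-w)^m$ divides $A_q$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ which agrees near $0$ with a polynomial of degree less than $m$. Put $g_d=\chi(d/N)$ and $f_d=-P_d(b)$. Then for large $N$ we have $f,g\in\mathcal F_N$ and
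\begin{align}
\Phi(q,f,g)&=\sum_{d\in J}\sigma(t^d|h_d|^2)+O\bigl(N^{1-2m}+\eps^2N|q'(1)|^2+\eps^2/N\bigr),\label{upper1}\\
\sum_{d\in J}\sigma(t^d|h_d|^2)&=\eps(b-1)^2B_q(g)+O(\eps^2).\label{upper2}
\end{align}
\end{lemma}
\begin{proof}
The polynomials $h_d$ have bounded coefficients and vanish for $|d|>N/2+k$. In particular, the second sum in \eqref{Phi} is $O(2^{-N/2})$. We have $h_d(b)=0$. Also $h_d(1)=-v_d=O(N^{-m})$, because $A_q(E)$ contains an $m$-th difference. So the terms with $d\ge0$ contribute $O(N^{1-2m})$.

Since $h_d'(1)=\sum_jjq_jg_{d+j}=q'(1)g_d+O(1/N)$ and $|\eps|\le1/N$, we obtain from \eqref{atoms}
\[
h_d(a_1)=O\bigl(N^{-m}+|\eps q'(1)|+|\eps|/N\bigr),\qquad h_d(a_2)=O(\eps/M).
\]
For $-N\le d<0$ we have $c_1a_1^d=O(1)$ and $c_2a_2^d=O(M)$. Summing over $d<-2k$ and recalling that $M=b^N$, we get \eqref{upper1}.

If $d\in J$ and $N$ is large, then $v_d=0$, so $h_d=\omega U_d$. Now \eqref{upper2} follows from Lemma \ref{LemGlued}(ii).
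\end{proof}

\section{Weakly $k$-hyponormal completions of weighted shifts}\label{SecWeak}
In this section $s_{-1}$ lies below its threshold. The following theorem is the main result of the paper.

\begin{theorem}\label{ThmMain}
Let $k\ge2$ and let $b$ be sufficiently large. Then for large $N$ the shift $W(N,-N^{2-2k},\nu)$ has weak order $k$ and is not $2$-hyponormal.
\end{theorem}
\begin{proof}
Put $\eps=-N^{2-2k}$. Condition \eqref{range} holds for large $N$. For normalized $q\in\mathcal Q_k$ we have $|B_q(g)|\le C[g]^2$. So Lemma \ref{LemLower} and \eqref{coercive} give
\[
\Phi(q,f,g)\ge\bigl(c-C|\eps|N^{2k-3}\bigr)\|v\|^2=(c-C/N)\|v\|^2\ge0.
\]
By Lemma \ref{LemCriterion}, the shift is weakly $k$-hyponormal.

Next, apply Lemma \ref{LemUpper} with $k+1$ in place of $k$, $q=\varphi_k$, $m=k$ and $\chi=1$ near $0$. By \eqref{kernel}, $(b-1)^2B_q(g)=\varphi_k'(1)^2$, which is positive by Lemma \ref{LemPolys}. Hence
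\[
\Phi(q,f,g)=-\varphi_k'(1)^2N^{2-2k}+O\bigl(N^{1-2k}+N^{5-4k}\bigr).
\]
This is negative for large $N$, because $5-4k<2-2k$. So the shift is not weakly $(k+1)$-hyponormal.

Finally, by Lemma \ref{LemGlued}(ii), $\sigma_\gamma(t^{N-1}\omega^2)=\eps(b-1)^2+O(\eps^2+2^{-N})<0$. By \eqref{Hankel}, the shift is not $2$-hyponormal.
\end{proof}

If $b$ is an integer and $\nu=0$, the squares of the weights are rational numbers, given explicitly by the proof of Lemma \ref{LemMeasure}. The freedom in the choice of $\nu$ yields a completion theorem.

\begin{theorem}\label{ThmCompletion}
Let $k\ge2$ and $\lambda_1,\dots,\lambda_n>0$. Put $u_0=1$ and $u_i=\lambda_1^2\cdots\lambda_i^2$. If $(u_0,\dots,u_n)$ is strictly positive on $(0,\infty)$, then $(\lambda_1,\dots,\lambda_n)$ has a completion which has weak order $k$ and is not $2$-hyponormal.
\end{theorem}
\begin{proof}
Multiplying all weights by a constant, we may assume that $(u_i)_{i=0}^n$ is strictly positive on an interval $I\subset(0,\frac12]$. Take $b$ and $\eps=\eps(N)$ as in Theorem \ref{ThmMain}. Strictly positive sequences form an open cone, so we can fix $\Lambda$ such that $(\Lambda u_i-1-b^i)_{i=0}^n$ is strictly positive on $I$. Since $N\eps\to0$, \eqref{atoms} gives
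\[
s_{i-N}=c_1a_1^{i-N}+c_2a_2^{i-N}\longrightarrow1+b^i\qquad(N\to\infty).
\]
Thus for large $N$ the sequence $(\Lambda u_i-s_{i-N})_{i=0}^n$ has a representing measure $\nu$ on $I$, and its mass is at most $\Lambda$. For this $\nu$, \eqref{shift} gives $\gamma_i=\Lambda u_i$ for $i\le n$. Now apply Theorem \ref{ThmMain}.
\end{proof}

In particular, the theorem applies to Stampfli's data $0<\lambda_1<\lambda_2<\lambda_3$. If the exact weak order is not required, one backward step below the threshold is enough. This extends the examples of \cite{JP} and \cite{CSL} to all orders.

\begin{example}
Let $j\ge1$ and $k\ge2$. Put $\gamma_n=\sum_{i=1}^{j+1}i^n$ for $n\ge1$ and $\gamma_0=j+1-\eta$. We claim that for small $\eta>0$ the shift $W_\gamma$ is weakly $k$-hyponormal and $j$-hyponormal, but not $(j+1)$-hyponormal.

For $\eta=0$ the matrix $(\gamma_{r+s})_{r,s=0}^j$ is positive definite, and it stays so for small $\eta$. On the other hand, $\sigma_\gamma(\prod_{i=1}^{j+1}(t-i)^2)<0$. So the last two assertions follow from \eqref{Hankel}. For the first, take $b=2$, a normalized $q\in\mathcal Q_k$ and $f,g\in\mathcal F_0$. Then
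\[
\Phi(q,f,g)\ge\sum_{d\ge-k}\bigl(|h_d(1)|^2+2^d|h_d(2)|^2\bigr)-\eta|f_0|^2\ge c\bigl(\|v\|^2+|h_0(1)|^2\bigr)-\eta|f_0|^2.
\]
By \eqref{coercive} with $N=k$ we have $|f_0|\le|h_0(1)|+C[g]\le|h_0(1)|+C'\|v\|$. Hence $\Phi\ge0$ for small $\eta$.
\end{example}

\section{$2$-hyponormal completions of prescribed weak order}\label{SecTwo}
Now let $s_{-1}$ lie above its threshold, that is, $\eps>0$. By Lemma \ref{LemGlued} and \eqref{Hankel}, the shifts \eqref{shift} are then $2$-hyponormal. Only the negative part of $B_q$ matters here, and it is smaller than \eqref{coercive} suggests.

\begin{lemma}\label{LemNegative}
Let $k\ge3$, let $b$ be sufficiently large, and fix $C_0>0$. Then for large $N$, all normalized $q\in\mathcal Q_k$ and all $g\in\mathcal F_N$,
\[
B_q(g)-C_0N^{-1}[g]^2\ge-CN^{\max\{2k-6,\,1\}}\|v\|^2.
\]
\end{lemma}
\begin{proof}
Put $m=k-1$. The tuples $(\alpha_i,\beta_i)_{i=1}^m$ in \eqref{factor} form a compact set. So it suffices to prove the estimate near a fixed tuple, whose data we mark with the superscript $0$. Let $l$ be the largest number of the $x_i^0$ which are equal to one point $\zeta\in\mathbb T$. In a small neighbourhood, the hypothesis of Lemma \ref{LemDivision} holds with $\max\{l,1\}$ and a fixed $\delta$. The same applies to subfamilies of the $x_i$, with their own value of $l$. We use that lemma together with \eqref{reflect}.

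Case 1: $l\le\max\{m-2,1\}$. Then $[g]^2\le CN^{\max\{2m-5,1\}}\|v\|^2$, and it suffices to use $|B_q(g)|\le C[g]^2$.

Case 2: $l=m-1\ge2$. We may assume that $x_1^0=\zeta$. Taking $S=\varnothing$ and $S=\{1\}$, we get
\[
[g]\le CN^{m-3/2}\|v\|,\qquad|(D_1g)_d|\le CN^{m-5/2}\|v\|\quad(d\le k).
\]
The number $x=\beta_1/\alpha_1$ is close to $\zeta$, and $|\alpha_1|$ is close to $1$. So the second estimate gives $[g-g_0(x^d)]\le CN^{m-5/2}\|v\|$. By Lemma \ref{LemKernel}, $B_q((x^d))\ge0$. Hence $B_q(g)\ge-CN^{2m-4}\|v\|^2$. Also $N^{-1}[g]^2\le CN^{2m-4}\|v\|^2$, and $2m-4=2k-6$.

Case 3: $l=m$. Then $q^0(w)$ is a nonzero multiple of $\varphi_m(w/\zeta)$. Replacing $q(w)$ by $q(w/\zeta)$ and $g_d$ by $\zeta^dg_d$ multiplies $P_d$ by $\zeta^d$ and leaves $B_q(g)$ unchanged. So, by Lemma \ref{LemPolys}(i), $B_{q^0}$ is positive definite on the span of $(\zeta^d)$ and $(d\zeta^d)$. In the variables $g_{-2k},\dots,g_k$ this span is the kernel of the positive semidefinite form $\sum_{d=-2k}^{k-2}|(D_1^0D_2^0g)_d|^2$. A Hermitian form which is positive definite on the kernel of a positive semidefinite form becomes positive definite after adding a large multiple of the latter (Finsler's lemma). Therefore
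\[
B_q(g)+C\sum_{d=-2k}^{k-2}|(D_1D_2g)_d|^2\ge c[g]^2
\]
at the fixed tuple and, by continuity, near it. Taking $S=\{1,2\}$, we see that the sum is at most $CN^{\max\{2m-5,0\}}\|v\|^2$. Since $C_0/N\le c$ for large $N$, the estimate follows.
\end{proof}

For $k=3$ we shall need values of $\eps$ outside the range \eqref{range}. The next lemma provides for them.

\begin{lemma}\label{LemThree}
Let $k=3$ and $\eps=N^{-5/4}$. For large $N$ the shift $W(N,\eps,\nu)$ is weakly $3$-hyponormal, provided that $b$ is sufficiently large.
\end{lemma}
\begin{proof}
By \eqref{lowerprime} and $N\eps\to0$, it suffices to prove, for fixed $C_0$, that
\begin{equation}\label{three}
B_q(g)-C_0N^{-1}[g]^2\ge-CN\|v'\|^2.
\end{equation}
We again work near a fixed tuple, with $l$ as in the preceding proof.

If $l\le1$, then Lemma \ref{LemDivision} gives $|g_d|^2\le CN\|v\|^2$ for $d\le N$. By the first inequality of \eqref{compare}, $\|v-v'\|\le CN\eps\|v\|$. Hence $\|v\|\le2\|v'\|$ and $[g]^2\le CN\|v'\|^2$, which gives \eqref{three}.

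Let $l=2$. Then $|\alpha_i|$ is close to $1$ and the roots $z_i=\beta_i/\alpha_i$ are close to $\zeta$. The inequality obtained in Case 3 above did not involve $\eps$. Since $(D_1D_2g)_d=v_{d-1}$, it says that
\[
B_q(g)+C\sum_{d=-7}^{0}|v_d|^2\ge c[g]^2.
\]
For $d\ge-6$ we have $v_d=v_d'$. The polynomial $P_{-7}$ involves only $g_{-6},g_{-5},g_{-4}$, so \eqref{atoms} gives $|v_{-7}-v'_{-7}|\le C\eps[g]$. Thus $B_q(g)+C\|v'\|^2\ge\frac c2[g]^2$ for large $N$, and \eqref{three} follows.
\end{proof}

We can now prove the counterpart of Theorem \ref{ThmMain}.

\begin{theorem}\label{ThmTwo}
Let $k\ge3$ and let $b$ be sufficiently large. Put $\eps=N^{-5/4}$ if $k=3$, and $\eps=N^{23/4-2k}$ if $k\ge5$. If $k=4$, put $\eps=N^{-5/2}$. Then for large $N$ the shift $W(N,\eps,\nu)$ is $2$-hyponormal and has weak order $k$.
\end{theorem}
\begin{proof}
We first prove weak $k$-hyponormality. For $k=3$ this is Lemma \ref{LemThree}. For $k\ge5$ condition \eqref{range} holds, because $23/4-2k<1-k$. Lemmas \ref{LemLower} and \ref{LemNegative} then give $\Phi\ge(c-C\eps N^{2k-6})\|v\|^2\ge0$.

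For $k=4$ we use \eqref{lowerprime} and the cases from the proof of Lemma \ref{LemNegative}. In Cases 1 and 2 we have $l\le2$, so $|g_d|^2\le CN^3\|v\|^2$ for $d\le N$. The first inequality of \eqref{compare} gives $\|v-v'\|\le C\eps N^2\|v\|$. Hence $\|v\|\le2\|v'\|$, and we conclude as for $k\ge5$.

In Case 3 we use the polynomial
\[
A'(w)=q(a_2w)-q(a_1w)=\kappa\,w(w-z_1)(w-z_2)(w-z_3).
\]
It is close to $A_{q^0}$. So $|\kappa|$ is close to $1$, and the $z_i$ are close to $\zeta$. Put $y=(E-z_1)(E-z_2)g$. By continuity, the inequality obtained in Case 3 gives
\begin{equation}\label{four}
B_q(g)+C\sum_{d=-8}^{2}|y_d|^2\ge c[g]^2.
\end{equation}
Let $v''=A'(E)g=\kappa E(E-z_3)y$. Then $v''_d=v'_d$ for $d<-8$, and $|v''_d-v'_d|\le C\eps[g]$ for $-8\le d\le0$. We distinguish two possibilities.

(a) Some root of $A'(w)/w$ has modulus at most $1+N^{-1/2}$. Label it $z_3$. If $|z_3|\le1+1/N$, solving $\kappa(y_{d+2}-z_3y_{d+1})=v''_d$ forwards from the left end of the support gives
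\[
|y_d|\le CN^{1/2}\|v'\|+C\eps[g],\qquad -8\le d\le2.
\]
Then \eqref{four} yields $B_q(g)\ge\frac c2[g]^2-CN\|v'\|^2$.

(b) It remains to treat all tuples for which every root of $A'(w)/w$ has modulus greater than $1+1/N$. Then $|z_1z_2z_3|>1+3/N$. This product is a ratio of two coefficients of $A'$, so it differs by $O(\eps)$ from the corresponding product for $A_q$. Hence $A_q$ has a root of modulus greater than $1$, say $\beta_3/\alpha_3$. Put $\tilde y=D_1D_2g$. Then $\alpha_3\tilde y_{d+2}-\beta_3\tilde y_{d+1}=v_d$. In fact the product of the three roots has modulus greater than $1+2/N$, so we may assume that $|\beta_3/\alpha_3|\ge1+1/(2N)$. We have $v_d=v'_d$ for $d\ge-8$ and $|v_{-9}-v_{-9}'|\le C\eps[g]$. Solving backwards from the right end of the support and using the Cauchy--Schwarz inequality, we get
\[
|\tilde y_d|\le CN^{1/2}\|v'\|+C\eps[g],\qquad-8\le d\le2.
\]
The inequality of Case 3 again yields $B_q(g)\ge\frac c2[g]^2-CN\|v'\|^2$.

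In both situations \eqref{lowerprime} gives $\Phi\ge0$, because $N\eps\to0$.

We now show that weak $(k+1)$-hyponormality fails. Take $m=k-1$ and $q=\psi_m\in\mathcal Q_{k+1}$, and use Lemma \ref{LemUpper} with $k+1$ in place of $k$.

Suppose first that $k\ge4$, so that $m\ge3$. Choose $\chi(x)=1+x^2$ near $0$. Since $q'(1)=0$, \eqref{kernel} gives
\[
(b-1)^2K(e^\xi,e^\eta)=-\tfrac14q''(1)^2(\xi-\eta)^2+O(|\xi|^3+|\eta|^3).
\]
By \eqref{jets}, $(b-1)^2B_q(g)=-q''(1)^2N^{-2}+O(N^{-4})$. Therefore
\[
\Phi(q,f,g)=-q''(1)^2\eps N^{-2}+O\bigl(\eps N^{-4}+\eps^2+N^{3-2k}\bigr).
\]
This is negative for large $N$, because $\eps N^2\to0$ and $\eps N^{2k-5}\to\infty$.

Now let $k=3$. Choose $\chi=1$ near $0$, and put $r(t)=q(t)-q(1)$. This polynomial is divisible by $(t-1)^2(t-b)$. For a real sequence $y$, let $\Psi(y)$ be the value of $\Phi(q,f,y)$ with $f_d=-P_d(b)$, where $P_d$ is formed from $y$. This is a quadratic form in $y$. For $g_d=\chi(d/N)$ we have $h_d=r$ on any fixed range of indices once $N$ is large. Hence
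\[
\sum_{d=-8}^{-1}\sigma(t^dh_d^2)=\sigma\Bigl((1-t^{-8})\frac{r^2}{t-1}\Bigr)=-\int\frac{t^{-8}r^2}{t-1}\dd\mu_\eps=O(\eps^3+b^{-N}).
\]
By \eqref{upper1}, $\Psi(g)=O(N^{-3})$.

Let $e$ be the indicator sequence of a fixed integer $n$. By Lemma \ref{LemGlued}(i), $\Psi(e)=O(1)$. Up to an error $O(2^{-N})$, the mixed term $\Psi(g,e)$ equals
\[
\sum_j\sigma\bigl(t^{n-j}r(t)\,q_j(t^j-b^j)\bigr)=-\sigma\bigl(t^nr(t)r(b/t)\bigr).
\]
The Laurent polynomial $r(t)r(b/t)$ is nonzero and divisible by $\omega^2$. By Lemma \ref{LemGlued}(ii), we can choose $n$ so that $\Psi(g,e)=\theta\eps+O(\eps^2)$, with $\theta\ne0$ independent of $N$. For a small fixed $\rho>0$ we obtain
\[
\Psi(g-\rho\theta\eps e)\le-\rho\theta^2\eps^2+O(N^{-3}).
\]
This is negative for large $N$, since $\eps^2=N^{-5/2}$.
\end{proof}

In Theorem \ref{ThmTwo} we have $N\eps\to0$, so the proof of Theorem \ref{ThmCompletion} applies without change.

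\begin{corollary}
Under the assumptions of Theorem \ref{ThmCompletion}, if $k\ge3$, then $(\lambda_1,\dots,\lambda_n)$ has a $2$-hyponormal completion of weak order $k$.
\end{corollary}

For the remaining value $k=2$ we put the defect at a place where the two atoms have equal masses.

\begin{theorem}\label{ThmCubic}
Let $(s_n)$ be the sequence \eqref{glued} with $b=3$, $M=1$ and a sufficiently small $\eps>0$. If $N$ is large, depending on $\eps$, and $\gamma_n=s_{n-N}$, then $W_\gamma$ is $2$-hyponormal and has weak order $2$.
\end{theorem}
\begin{proof}
By Lemma \ref{LemGlued} and \eqref{Hankel}, the shift is $2$-hyponormal, and hence weakly $2$-hyponormal. Put $x=2^{-1/2}$, $y=\frac{11}{13}x$ and $\pi(t)=(t-1)(t-2)(t-3)$. Define $q\in\mathcal Q_3$ by $q(xt)=\pi(t)+6$. Then $A_q(xt)=2t(t-1)(13t-11)$, so $A_q(x)=A_q(y)=0$.

We have $1/x=2x$ and $1/y=\frac{26}{11}x$. Also $\pi(1)=\pi(2)=0$, while $\pi(\frac{26}{11})$ and $\pi(\frac{11}{13})$ are nonzero. So \eqref{kernel} gives $K(x,x)=0$ and $K(x,y)\ne0$. Hence we can fix a linear combination $g$ of $(x^d)$ and $(y^d)$ with $B_q(g)<0$. For this sequence $P_d(1)=P_d(3)$ for all $d$.

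Put $f_d=-P_d(3)$ for $d\ge-6$ and $f_d=-P_d(a_1)$ for $d<-6$, and consider the series $\sum_d\sigma(t^d|h_d|^2)$. The terms with $d\ge0$ vanish. By Lemma \ref{LemGlued}(ii), the terms with $-6\le d\le-1$ add up to $4\eps B_q(g)+O(\eps^2)$. For $d<-6$ the $d$-th term is
\[
c_2a_2^d|P_d(a_2)-P_d(a_1)|^2=O\bigl(\eps^2(a_2y^2)^d\bigr).
\]
Since $3y^2=\frac{363}{338}>1$, these terms add up to $O(\eps^2)$. So for small $\eps>0$ the series has a negative sum.

Fix such an $\eps$. Replace $g_d$ by $0$ for $|d|>R$, and define $f$ by the same rule. This removes two tails of the series and alters at most six other terms. The altered terms are $O((a_2y^2)^{-R})$ near $d=-R$ and $O(x^{2R})$ near $d=R$. Hence the sum stays negative for large $R$. If $N\ge R+3$, the new sequences belong to $\mathcal F_N$. By Lemma \ref{LemCriterion}, $W_\gamma$ is not weakly $3$-hyponormal.
\end{proof}

Theorem \ref{ThmCubic} shows that $2$-hyponormality of a shift forces no weak hyponormality beyond the obvious one. Our method uses two dominant atoms, and it does not decide the corresponding question for higher orders.

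\begin{problem}
Let $j\ge3$. For which $k>j$ is every $j$-hyponormal weighted shift weakly $k$-hyponormal?
\end{problem}

\end{document}
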